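# HOW CHAOTIC IS AGGREGATION? SHARP ENTROPY BOUNDS FOR VOTING RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrow's theorem implies that every nondictatorial pairwise voting rule has positive topological entropy at some profile. We determine how large the entropy must be when there are $k$ alternatives. (*i*) We find the best possible guarantee for every $k$; it grows as $\log k-\log\log k-\log2$. (*ii*) For a neutral rule at distance $\epsilon\gg k^{-2}$ from dictatorship, a *typical* profile has entropy $\log k-\log\log(1/\epsilon)+O(1)$. (*iii*) Among neutral rules with no influential agent, majority asymptotically has the least average entropy, and only rules close to weighted majorities match it.

*Key Words:* multiagent simulations, Arrow's theorem, topological entropy, tournaments, Perron eigenvalue, Gaussian noise stability.

## 1. Introduction

A group which repeatedly votes between its current state and a challenger is a dynamical system. Meyer [1] argued that such systems are typically chaotic. His argument combines Arrow's theorem [2] with a result of Meyer and Brown [3]: *a nondictatorial pairwise rule has a cycle at some profile, and a cycle forces entropy at least* $\log2$. That guarantee concerns a single profile, and it does not grow with the number $k$ of alternatives. Our aim is to replace it by sharp bounds, for both extreme and typical profiles.

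Later work has bounded the probability of a cycle [4,5], studied how many alternatives majority cycles reach [6], and refined their topological description [7]. None of these determines the entropy. For example, a tournament can have a cycle through every alternative and still have bounded spectral radius [8].

In Section 2 we compute the entropy of a triangle whose vertices are expanded into blocks. In Section 3 we show that every nondictatorial pairwise rule produces such a triangle on all the alternatives, which gives the optimal form of Meyer's result. In Section 4 we turn to random profiles, and find that the entropy of a neutral rule jumps from $0$ to nearly $\log k$ as its distance from dictatorship passes $k^{-2}$.

The average entropy was proposed in [1,3] as the complexity of a rule, and computed in [3] for three and four alternatives. Sections 5–7 identify the least complex rules when both agents and alternatives are numerous. The closest earlier results say that, among rules with small influences, majority asymptotically minimizes the probability of a cyclic triple [9] and maximizes that of a Condorcet winner [10]. Entropy counts cycles of every length, and minimizing it requires a new Gaussian inequality. We construct the limiting model in Section 5, prove the inequality in Section 6, and return to voting in Section 7. The last section draws conclusions for simulation.

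## 2. Cycles and entropy

A *profile* $p$ consists of $n\ge2$ strict rankings of $k\ge3$ alternatives. As in [1], a *voting rule* assigns to $p$ a directed graph $f_p$ with a loop at each vertex and at least one edge between each pair. The edge $a\leftarrow b$, read "$a$ beats $b$", must be present when every agent prefers $a$.

All rules here are *pairwise*: they satisfy independence of irrelevant alternatives, so the edges between $a$ and $b$ depend only on which agents prefer $a$. A rule is *dictatorial* if $f_p$ is always the ranking of one fixed agent.

The topological entropy is $S[f_p]=\log\Lambda$, where $\Lambda\in[1,k]$ is the spectral radius of the graph [3]. Logarithms are natural. Deleting edges or vertices cannot increase $\Lambda$. When there are no ties the graph is a *tournament*. We then put $A_{ab}=1$ if $a$ beats $b\ne a$, and $A_{ab}=0$ otherwise, so that $\Lambda=1+\lambda$ with $\lambda$ the spectral radius of $A$.

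Let $C(j_1,j_2,j_3)$ consist of three nonempty, linearly ordered blocks of the indicated sizes, each beating the next cyclically. Let $v$ be its Perron vector and put $z=1/\lambda$. Suppose a block of size $j$ and total weight $V$ beats a block of total weight $V'$. Listing its members from the bottom,
$$v_i=z(V'+v_1+\dots+v_{i-1}),$$
so $V=g(j)V'$ with $g(j)=(1+z)^j-1$. Going around the triangle gives $g(j_1)g(j_2)g(j_3)=1$. Moreover,
$$g(i)g(j)-g(1)g(i+j-1)=(1+z)\,g(i-1)g(j-1)\ge0 .$$
Consequently, if $z_k$ is the positive root of
$$z^2\bigl((1+z)^{k-2}-1\bigr)=1,\tag{1}$$
every expanded triangle on $k$ vertices has $\lambda\ge1/z_k$, with equality for $C(1,k-2,1)$. Rewriting (1) as $(k-2)\log(1+z)=\log(1+z^{-2})$ shows that $z_k\sim2(\log k)/k$.

## 3. Local cycles become global

**Theorem 1.** *Every nondictatorial pairwise voting rule has a profile with*
$$S[f_p]\ \ge\ \log(1+1/z_k)=\log k-\log\log k-\log2+o(1).$$
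*For every $k\ge3$ and $n\ge2$, some such rule has maximum entropy exactly $\log(1+1/z_k)$.*

*Proof.* For the lower bound we find an expanded triangle on all $k$ alternatives.

For each pair and each pattern of votes, break any tie, retaining the edges required by unanimity. Suppose the resulting rule has a dictator. Since $f$ is nondictatorial, there is a pattern in which this agent prefers $a$ to $b$, yet $b$ beats $a$ under $f$. Realize it with the dictator ranking $a$ first and $b$ last. Then $f_p$ contains $C(1,k-2,1)$. We may therefore assume that $f$ is nondictatorial and has no ties.

Fix an alternative $a$ and a set $Q$ of agents. Let $B$ consist of the alternatives which $a$ beats when exactly the agents in $Q$ prefer $a$. Let $B'$ consist of the remaining alternatives other than $a$. Suppose both are nonempty. Let $Q$ rank $a$ first, let the other agents rank it last, and let everyone use a common order on the rest, with $B$ above $B'$. The outcome is $C(1,|B|,|B'|)$.

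If this happens for no $a$ and $Q$, the result for $a$ is a sign $g_a(Q)$ independent of its opponent. For distinct $a,b,c$ we have $g_a(Q)=-g_c(Q^c)=g_b(Q)$. Thus one nondictatorial function decides every pair. By Arrow's theorem it yields a cyclic triangle for some profile on three alternatives. Replace one of them by $k-2$ alternatives which all agents rank consecutively, in a common order. The outcome is $C(1,k-2,1)$.

For sharpness, let agent 2 decide one specified pair and agent 1 all the others. Every outcome is a linear order with at most one edge reversed. Its only possible nontrivial strong component is $C(1,j-2,1)$ with $j\le k$, which is a subgraph of $C(1,k-2,1)$. ∎

Since $z_3=1$, the earlier bound $\log 2$ is the case $k=3$. Theorem 1 is strictly stronger for every $k\ge4$.

## 4. Typical chaos

From now on the profile is uniformly random. Rules have no ties and are *neutral*, that is, they treat all alternatives alike. Such a rule is an odd function $f:\{\pm1\}^n\to\{\pm1\}$, which we identify with its multilinear expansion $\sum_Q\hat f(Q)\prod_{i\in Q}\omega_i$.

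To generate the profile, give the alternatives independent score vectors $x_a$, uniform in $[-\sqrt3,\sqrt3]^n$. Then $a$ beats $b$ when $f(\omega(x_a,x_b))=1$, where $\omega_i(x,y)=\operatorname{sgn}(x_i-y_i)$. Direct integration gives
$$\mathbb E[\omega_i\mid x]=\frac{x_i}{\sqrt3},\qquad \mathbb E[\omega_iy_i\mid x]=-\frac1{\sqrt3}+\zeta_i,\qquad \zeta_i=\frac{x_i^2-1}{2\sqrt3}.\tag{2}$$
The functions $1,x_i,\zeta_i$ are orthogonal, with squared norms $1,1,1/15$.

Reversing all edges preserves entropy, so we measure distance from dictatorship by $\epsilon=\min_{i,\pm}\mathbb P(f(\omega)\ne\pm\omega_i)\le1/2$.

**Theorem 2.** *Let $k\to\infty$, with $n$ and $f$ depending arbitrarily on $k$. If $\epsilon k^2\to0$, then $\mathbb P(S=0)\to1$. If $\epsilon k^2\to\infty$, then*
$$S-\log k+\log\log(1/\epsilon)$$
*is bounded in probability, and it tends to $0$ in probability if also $\epsilon\to0$.*

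*Proof.* We may assume that $f$ is at distance $\epsilon$ from $\omega_1$. Condition on agent 1's ranking and number the alternatives from its top. Call a pair an *upset* if its lower member wins. Each pair is an upset with probability $\epsilon$, which proves the first assertion.

Now suppose $\epsilon\to0$ and $\epsilon k^2\to\infty$. The indicator of an upset is a function $g$ of the other agents' votes. Disjoint pairs are independent. Two pairs sharing an alternative are independent given its scores. By (2) and Cauchy–Schwarz, both are upsets with probability at most
$$\sum_Q3^{-|Q|}\hat g(Q)^2\le\|g\|_{4/3}^2=\epsilon^{3/2},\tag{3}$$
where the inequality is Bonami's hypercontractivity [11, Chapter 9]. The number of upsets among $N$ specified pairs thus has variance at most $\epsilon N+2kN\epsilon^{3/2}$. When $N$ is of order $k^2$, that number is $(1+o(1))\epsilon N$ with high probability.

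For the upper bound, let $v\ge0$ be a Perron vector with sum 1, so that $v_a\le1/\lambda$. If $a$ wins $b_a$ upsets, the sums $V_a=\sum_{c\ge a}v_c$ satisfy
$$V_a\le(1+1/\lambda)V_{a+1}+b_a/\lambda^2.$$
With high probability $\sum b_a\le\epsilon k^2$, and then $1\le\epsilon(k/\lambda)^2e^{k/\lambda}$. Hence $k/\lambda\ge(1-o(1))\log(1/\epsilon)$.

For the lower bound, fix $0<\eta<1/4$. Let $m_a$ count the upsets involving $a$, and call $a$ *exceptional* if $m_a>\epsilon^{1/4}k$. By (3), $\mathbb E\sum m_a^2\le2\epsilon^{3/2}k^3$. The sum of $m_a$ over exceptional alternatives therefore has mean at most $2\epsilon^{5/4}k^2$, and with high probability it is at most $\epsilon\eta^2k^2/4$. In that case there are $o(k)$ exceptional alternatives. With high probability, then, at least $\epsilon\eta^2k^2/4$ upsets join nonexceptional members of the top and bottom $\lceil\eta k\rceil$ alternatives.

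Start with one of these upsets and put $\ell=\lceil\log(1/\epsilon)\rceil$. Successively choose $\ell$ distinct nonexceptional alternatives between its endpoints, creating no further upset. Since $\ell\epsilon^{1/4}\to0$, each step has at least $(1-3\eta)k$ choices. Each resulting set carries an $(\ell+2)$-cycle. By Schur's inequality, the squared moduli of the eigenvalues of $A$ sum to at most $k^2$. Therefore
$$k^2\lambda^\ell\ge\operatorname{Tr}A^{\ell+2}\ge\frac{\epsilon\eta^2k^2}{4}\,\frac{((1-3\eta)k)^\ell}{\ell!}.$$
Stirling's formula gives $\lambda\ge(1-3\eta-o(1))k/\ell$. As $\eta$ is arbitrary and $k/\ell\to\infty$, we obtain $\Lambda\sim k/\log(1/\epsilon)$ in probability.

By passing to subsequences, it remains only to treat $\epsilon$ bounded away from $0$. Kalai's theorem [4] says that a given triple is cyclic with probability at least an absolute constant times $\epsilon$. The number of cyclic triples has variance $O(k^5)$. So $k^2\lambda\ge\operatorname{Tr}A^3$ shows that $\lambda$ is of order $k$ with high probability. ∎

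## 5. The global model

Far from dictatorship, Theorem 2 leaves an additive constant undetermined. To find it we need a way to bound the eigenvalue of a nonsymmetric operator. On the real $L^2$ space of a probability measure, let $J$ be the projection onto constants.

**Lemma 1.** *Let $K$ be bounded and skew-adjoint. If $t>0$ and $U\ne0$ satisfy*
$$t^2\|U\|^2+\|KU\|^2\le t\langle U,1\rangle^2,\tag{4}$$
*then $J+K$ has a real eigenvalue at least $t$.*

*Proof.* Put $g_t=(t-K)^{-1}1$ and $G(t)=\langle1,g_t\rangle=t\|g_t\|^2$. Since $\langle U,1\rangle=\langle(t+K)U,g_t\rangle$, Cauchy–Schwarz and (4) give $G(t)\ge1$. The function $G$ is continuous and vanishes at infinity, so $G(t')=1$ for some $t'\ge t$. Then $(J+K)g_{t'}=t'g_{t'}$. ∎

For a tournament, use the uniform measure on the alternatives and $K=(A-A^T)/k$. Then $J+K=(I+2A)/k$ has spectral radius
$$\nu=(2\Lambda-1)/k.\tag{5}$$
Taking $U=1$ gives a bound in terms of the score variance, of the kind found by Kirkland [12]. The sharp result needs a nonconstant $U$.

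For many agents, the scores and votes are replaced by Gaussians. Let $x,y,z$ be independent standard Gaussian vectors in $\mathbb R^n$, and define
$$X=\frac{x-y+z}{\sqrt3},\qquad (K_Fg)(x)=\mathbb E[F(X)g(y)\mid x].$$
For odd $F$, the operator $K_F$ is skew-adjoint and exchanges even and odd functions. Let $T_r$ be the Gaussian noise operator, which multiplies Hermite degree $N$ by $r^N$. We use the standard identities
$$T_r\operatorname{sgn}(t)=\operatorname{erf}\frac{rt}{\sqrt{2(1-r^2)}},\qquad\langle\operatorname{sgn},T_r\operatorname{sgn}\rangle=\frac2\pi\arcsin r.$$
If $F$ has pure degree $N$, the part of the kernel of $K_F$ with degree $N-j$ in $x$ and degree $j$ in $y$ has squared norm
$$\binom Nj3^{-N}\|F\|^2.\tag{6}$$
To see this, correlate $x,y,z$ with second copies at levels $a,b,0$, and expand the resulting covariance $((a+b)/3)^N\|F\|^2$. In particular, for any $F$ the Hilbert–Schmidt norm satisfies $\|K_F\|_{HS}^2=\langle F,T_{2/3}F\rangle$.

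Majority corresponds to the one dimensional operator $M=K_{\operatorname{sgn}}$. Write $\varphi_\tau$ for the $N(0,\tau)$ density, $\varphi=\varphi_1$, and $\Phi$ for the standard normal distribution function. The kernel of $J+M$ is $2\Phi(x-y)$. Let $\mu$ be its spectral radius, and put $\lambda_*=\mu/2$.

We have $s:=\|M1\|^2=\frac2\pi\arcsin\frac13=0.21634\ldots$, so Lemma 1 with $U=1$ gives
$$\mu\ge\tfrac12(1+\sqrt{1-4s})>0.6834,\qquad\mu^2>0.467.$$
By the Krein–Rutman theorem there is an eigenfunction $q\ge0$ of mean 1:
$$\lambda_*q(x)=\int\Phi(x-y)q(y)\varphi(y)\,dy.\tag{7}$$
This equation makes $q$ smooth, positive, increasing and bounded.

Our test function will be the even part $u=1+v$ of $q$. Put $w=Mu$ and $\sigma=\|w\|^2$. Separating parities in $\mu q=1+Mq$, and then pairing with $u$, gives
$$\mu^2u=\mu+Mw,\qquad\mu^2\|u\|^2+\sigma=\mu.\tag{8}$$

Even functions account for half of $\|M\|_{HS}^2$. So on even functions of mean zero, $M$ has norm at most $(\frac1\pi\arcsin\frac23-s)^{1/2}<0.127$. Pairing the first equation of (8) with $v$ gives $\mu^2\|v\|^2\le-\langle M1,Mv\rangle\le0.127\sqrt s\,\|v\|$. Hence
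$$\|v\|\le0.13,\qquad\|Mv\|\le0.017,\qquad\sqrt\sigma\ge0.448.\tag{9}$$
Pairing it with 1 gives $\mu-\mu^2=s+\langle M1,Mv\rangle>0.2084$. Together with the lower bound on $\mu$, this yields
$$0.341<\lambda_*<0.352.$$

The distance from $w=M1+Mv$ to the span of the function $x$ is at most $(s-\frac2{3\pi})^{1/2}+0.017<0.082$. By (9),
$$\sin\angle(w,x)\le1/5.\tag{10}$$

We also need one pointwise estimate.

**Lemma 2.** *In dimension one, the odd function $\psi(t)=\mathbb E[w(x)u(y)\mid X=t]$ satisfies $\psi(t)\ge0.47\operatorname{erf}(t/4)$ for $t\ge0$.*

*Proof.* The function $\bar w=w*\varphi_{1/2}$ is odd, and $\bar w'(t)=2\mathbb E[u(y)\varphi_{3/2}(t-y)]$. Since $v$ has mean zero,
$$0\le\bar w'\le2\varphi_{5/2}(0)+\|v\|\varphi_{3/2}(0)<0.55.$$
Differentiating (8) gives $\mu^2u'(y)=2\varphi_2(y)\bar w(y/2)$. Thus
$$0\le u'(y)\le\tfrac13ye^{-y^2/4}\qquad(y\ge0).$$
Integrating and taking Gaussian means, $1-u(0)\le\frac23(1-\sqrt{2/3})<\frac18$. So $u\ge7/8$ everywhere.

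Now $w(x)=\int[\Phi(x+y)+\Phi(x-y)-1]u(y)\varphi(y)\,dy$, and the bracket is nonnegative for $x\ge0$. On the positive half-line we therefore have
$$w\ge\tfrac78M1,\qquad-(u\varphi)'\ge(\tfrac78-\tfrac13)(-\varphi').\tag{11}$$
With $\tau=\sqrt3\,t$, conditioning on $\xi=x+z$ gives
$$\psi(t)\varphi_3(\tau)=\int_0^\infty\bar w(\xi/2)\varphi_2(\xi)\bigl[(u\varphi)(|\xi-\tau|)-(u\varphi)(\xi+\tau)\bigr]d\xi.$$
Gaussian convolution preserves the class of odd functions which are nonnegative on the positive half-line. By (11), the integral is at least $\frac78\cdot\frac{13}{24}>0.47$ times its value with $u,w$ replaced by $1,M1$. That replacement turns $\psi$ into $T_{1/3}\operatorname{sgn}(t)=\operatorname{erf}(t/4)$. ∎

## 6. Half-spaces are extremal

In dimension $n$, regard $u,v,w$ as functions of the first coordinate. Put $LF=K_Fu$ and $H(X)=\operatorname{sgn}X_1$. Then $LH=w$ and $LX_1=x_1/\sqrt3$. We first show that $L$ strongly contracts the higher degrees. Throughout this section $r=\sqrt{2/3}$.

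**Lemma 3.** *If $e=e_3+e_5+\cdots$, with $e_N$ of pure Hermite degree $N$, then*
$$\|Le\|^2\le0.043\sum_Nr^{N-3}\|e_N\|^2.$$

*Proof.* Split $K_ev$ into its degree one part $g$ and the remainder $g'$. As $K_e1$ has no degree one part,
$$\|Le\|^2\le\|g\|^2+1.1\|K_e1\|^2+11\|g'\|^2.$$
Bound $g$ and $g'$ by the Hilbert–Schmidt norms in (6), noting that $v$ contains only even degrees at least 2. By (9), the resulting coefficient of $\|e_N\|^2$ is at most
$$3^{-N}\bigl[1.1+0.017\bigl(N+11(2^{N-1}-1-N)\bigr)\bigr].$$
For $N=3$ this is $1.151/27<0.043$. For $N\ge5$ it is at most $0.13(2/3)^N\le0.043\,r^{N-3}$. ∎

Borell's theorem [13; 11, Chapter 11] states that $\langle F,T_rF\rangle\le\langle H,T_rH\rangle$ whenever $|F|\le1$ and $\mathbb EF=0$. We use it to control the higher degrees of $H-F$. Comparing a function with the half-space selected by its degree one part is familiar from the stability theory for Borell's theorem [14].

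**Proposition.** *Let $F:\mathbb R^n\to[-1,1]$ be odd, with degree one part a multiple of $X_1$. After replacing $F$ by $-F$ if necessary,*
$$\|K_Fu\|^2\le\sigma-\Delta/30,\qquad\text{where}\quad\Delta=\mathbb E\bigl[|H-F|\operatorname{erf}(|X_1|/4)\bigr].$$

*Proof.* Choose the sign so that $\langle LF,w\rangle\ge0$. The function $d=H-F$ has the sign of $X_1$, so Lemma 2 gives
$$\Gamma:=\langle Ld,w\rangle=\mathbb E[d\,\psi(X_1)]\ge0.47\Delta.$$
It suffices to prove $\|LF\|^2\le\sigma-\Gamma/12$. Put $\beta=\Gamma/\sigma\in[0,1]$, and let $P$ project onto the orthogonal complement of $w$. Then $PLF=-PLd$, and
$$\|LF\|^2=\sigma(1-\beta)^2+\|PLF\|^2.\tag{12}$$
By (10), $\|Px_1\|\le1/5$.

Suppose first that $\beta\ge1/4$. Write $F=cX_1+e$, with $c^2+\|e\|^2\le1$. Lemma 3, Cauchy–Schwarz and (9) give
$$\|PLF\|^2\le\tfrac1{75}+0.043<0.29\sigma.$$
So (12) is at most $(\frac9{16}+0.29)\sigma<\frac{11}{12}\sigma\le\sigma-\Gamma/12$.

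Suppose now that $\beta\le1/4$, and write $d=cX_1+e$ instead. Borell's theorem and the concavity of erf on the positive half-line give
$$\langle d,T_rd\rangle\le2\langle d,T_rH\rangle=2\,\mathbb E[d\operatorname{erf}X_1]\le8\Delta.$$
Lemma 3 therefore gives $\|Le\|^2\le0.043\cdot8r^{-3}\Delta\le1.16^2\,\Gamma$. Thus $Ld$ is within $1.16\sqrt\Gamma$ of the span of $x_1$. By (10), $PLd=Ld-\beta w$ is within
$$1.16\sqrt\Gamma+\beta\sqrt\sigma/5\le1.26\sqrt\Gamma$$
of that span. But $|\langle PLd,x_1\rangle|\le\|PLd\|/5$, so
$$\|PLd\|^2\le\tfrac{25}{24}\,1.26^2\,\Gamma\le\tfrac53\Gamma.$$
Finally $\sigma(1-\beta)^2\le\sigma-\frac74\Gamma$, so (12) is at most $\sigma-\Gamma/12$. ∎

## 7. Majority is least chaotic

The *influence* of coordinate $i$ on a multilinear polynomial $g$ is $\operatorname{Inf}_ig=\sum_{Q\ni i}\hat g(Q)^2$. Call a sequence of neutral rules *diffuse* if, for every fixed $D$,
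$$\max_i\sum_{Q\ni i,\ |Q|\le D}\hat f(Q)^2\to0.$$
This holds if the largest probability that an agent is pivotal tends to zero. It also holds for rules invariant under a transitive group of permutations of the agents, since each sum is then at most $D/n$.

**Theorem 3.** *For a diffuse sequence of neutral rules, with $n,k\to\infty$ at any relative rate,*
$$\mathbb E\,S[f_p]\ \ge\ \log k+\log\lambda_*-o(1),$$
*where $\lambda_*\in(0.341,0.352)$ is the Perron eigenvalue in (7). The same bound holds for $S[f_p]$ with probability tending to one.*

*Moreover, $\mathbb ES-\log k\to\log\lambda_*$ if and only if there are unit vectors $\theta\in\mathbb R^n$ with $\max_i|\theta_i|\to0$ and $\mathbb P(f(\omega)\ne\operatorname{sgn}\theta\cdot\omega)\to0$. In particular, simple majority attains the bound.*

*Proof.* We construct a test function on the cube of scores, sample it at the alternatives, and apply Lemma 1. On that cube define
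$$(\tilde Kg)(x)=\mathbb E[f(\omega(x,y))g(y)\mid x].$$
Let $c=(\hat f(\{i\}))_i$.

*Sampling.* Let $U$ be a multilinear polynomial of bounded degree and bounded norm. Its fourth moment is bounded independently of $n$, by Bonami's lemma [11, Chapter 9]. For the vector $(U(x_a))_a$, the quantities $\langle U,1\rangle$, $\|U\|^2$ and $\|KU\|^2$ in (4) are averages over at most three alternatives. Their variances are $O(1/k)$, and their means are within $O(1/k)$ of $\mathbb EU$, $\mathbb EU^2$ and $\|\tilde KU\|^2$.

Suppose, then, that (4) holds for $\tilde K$ with a fixed positive margin. Chebyshev's inequality and Lemma 1 give $\nu\ge t$ with probability $1-O(1/k)$. On that event $S\ge\log(kt/2)$, by (5). Since $S\ge0$ always,
$$\mathbb ES\ge\log(kt/2)-o(1).\tag{13}$$

If $|c|\le1/2$, then (2) gives $\|\tilde K1\|^2\le|c|^2/3+(1-|c|^2)/27\le1/9$. We can take $U=1$ and $t=0.8>\mu$. So assume $|c|>1/2$.

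*Passing to Gaussians.* We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz [9, Section 3] in the following form. For fixed $0<\gamma<1$ and a diffuse sequence, the polynomial $T_{1-\gamma}f$, evaluated at a standard Gaussian vector, has mean squared distance $o(1)$ from $[-1,1]$.

Let $\gamma\to0$ slowly and truncate to $[-1,1]$. This gives odd functions $F$ with $|F|\le1$ and $\|F-T_{1-\gamma}f\|\to0$. By (6), $\|K_F-K_f\|_{HS}\to0$. The degree one coefficient vector of $F$ is within $o(1)$ of $c$, so its direction $\theta$ has $\max|\theta_i|\to0$. Put $u_\theta(y)=u(\theta\cdot y)$. After a rotation, the Proposition gives
$$\|K_fu_\theta\|^2\le\sigma-\Delta/30+o(1).\tag{14}$$

Let $u_j$ be the coefficients of $u$ in the orthonormal Hermite basis. The multilinear part of $u_\theta$ up to degree $D$ is
$$U(y)=\sum_{j\le D}u_j\sqrt{j!}\sum_{|Q|=j}\ \prod_{i\in Q}\theta_iy_i.$$
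The number $j!\sum_{|Q|=j}\prod_{i\in Q}\theta_i^2$ lies between $1-\binom j2\max\theta_i^2$ and 1. Hence $\mathbb EU=1$, $\|U\|\le\|u\|$, and $\limsup\|U-u_\theta\|$ is arbitrarily small when $D$ is large. Also $\operatorname{Inf}_iU\le D\|u\|^2\theta_i^2$, which tends to zero uniformly in $i$.

*Returning to the scores.* The Gaussian model obeys (2) with $X_i$ in place of $\omega_i$ and with $\zeta_i$ omitted. Expanding in monomials gives
$$\tilde KU=\sum_R\Bigl(\prod_{i\in R}\zeta_i\Bigr)K_{\partial_Rf}(\partial_RU),$$
where $\partial_R$ differentiates once in each coordinate of $R$. The last factor is a multilinear polynomial in the coordinates outside $R$, so its norm is the same in both models. The summands are orthogonal. For nonempty $R$ we have $\|\partial_RU\|^2\le\max_i\operatorname{Inf}_iU$, while
$$\sum_R15^{-|R|}\|K_{\partial_Rf}\|_{HS}^2=\sum_Q\hat f(Q)^2\bigl(\tfrac23+\tfrac1{15}\bigr)^{|Q|}\le1.$$
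It follows that
$$\|\tilde KU\|^2\le\|K_fU\|^2+o(1).\tag{15}$$

Suppose $\Delta\ge\Delta_0\ge0$ along a subsequence. Since $\|K_f\|\le1$, equations (14) and (15), with $D$ large, justify the sampling step for every $t$ satisfying
$$t^2\|u\|^2+\sigma-t<\Delta_0/30.$$
By (8) the left side vanishes at $t=\mu$, where its derivative $2\mu\|u\|^2-1$ is positive. Every $t$ slightly below $\mu$ therefore qualifies, which proves both lower bounds. If $\Delta_0>0$, some $t>\mu$ qualifies.

*Equality requires a weighted majority.* Suppose $\mathbb ES-\log k\to\log\lambda_*$. By (13), eventually $|c|>1/2$, and $\Delta\to0$. Since $F$ is bounded, this implies $\|F-\operatorname{sgn}\theta\cdot X\|\to0$, after changing the sign of $\theta$ if necessary. So $\theta\cdot c\to\sqrt{2/\pi}$. By the central limit theorem,
$$\mathbb E\bigl[\,|\theta\cdot\omega|-f(\omega)\,\theta\cdot\omega\,\bigr]\to0.$$
The integrand is $2|\theta\cdot\omega|$ where $f$ disagrees with $\operatorname{sgn}\theta\cdot\omega$, and zero elsewhere. As $\theta\cdot\omega$ is asymptotically normal, the probability of disagreement tends to zero.

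*Weighted majorities give equality.* Conversely, let $\theta$ be as in the statement, and put $q_\theta(x)=q(\theta\cdot x)$. For independent score vectors $x,y,y'$, the vector
$$\bigl(\theta\cdot x,\ \theta\cdot y,\ \theta\cdot y',\ \theta\cdot\omega(x,y),\ \theta\cdot\omega(x,y')\bigr)$$
is asymptotically Gaussian. By (2), its limit is the corresponding vector in the one dimensional model of Section 5, with independent noises $z,z'$.

Up to $o(1)$, the squared norm of $(J+\tilde K-\mu)q_\theta$ is the mean of a bounded, almost everywhere continuous function of this vector. It therefore tends to $\|(J+M-\mu)q\|^2=0$. Sampling adds $O(1/k)$ to the mean square. So the vector $\mathbf q=(q_\theta(x_a))_a$ satisfies $\|(J+K-\mu)\mathbf q\|\to0$ in probability.

Let $g\ge0$ be a left Perron vector of $J+K$ with mean 1. If $\nu\ge\mu$, its entries are at most $2/\nu<3$. With high probability at least five sixths of the entries of $\mathbf q$ exceed $q(-2)>0$, and then $\langle g,\mathbf q\rangle\ge q(-2)/2$. The identity
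$$(\nu-\mu)\langle g,\mathbf q\rangle=\langle g,(J+K-\mu)\mathbf q\rangle$$
now gives $\nu\le\mu+o(1)$ in probability. Since $S\le\log k$ always, $\mathbb ES\le\log k+\log\lambda_*+o(1)$. ∎

## 8. Consequences

The symmetric part of $J+K$ is $J$, so every tournament has $\nu\le1$ and hence $S\le\log\frac{k+1}2$. Theorem 3 places the average entropy of every diffuse rule asymptotically within $\log(1/\mu)<0.39$ of this ceiling. Majority is the best choice among them, with average entropy $\log k-C+o(1)$ for a constant $1.04<C<1.08$.

Concentrating power helps very little until it is almost complete. By Theorem 2, a neutral rule which overrules its leading agent on only a fraction $k^{-1.99}$ of the pairs still has typical entropy $(1-o(1))\log k$. By Theorem 1, allowing that agent to be overruled on a single pair has the same effect at the worst profile.

Theorem 1 applies to every pairwise rule, whereas Theorems 2 and 3 assume neutrality and independent, uniformly random rankings. We have not treated the market mechanisms also discussed in [1]. Within this scope, a designer who wants substantially less chaos must accept almost exact dictatorship, restrict the agents' preferences, or give up pairwise aggregation.
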